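\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[title]{appendix}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Wasserstein Ambiguity Makes Joint Chance Constraints Convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

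\begin{document}
\maketitle

\begin{abstract}
Joint chance constraints in which the decisions multiply the random vector are non-convex in general. Under Wasserstein ambiguity, Shen and Jiang proved convexity for right-hand side uncertainty and for a single two-sided inequality. This paper treats $m$ inequalities with left-hand side uncertainty and arbitrary dependence between the rows, and shows that the ambiguity itself creates convexity. The reference distribution may be any smooth, strongly log-concave distribution, and the rows need only satisfy a normalization condition. First, for type-$\infty$ balls and a small risk level $\eps$, the feasible region is convex once the radius exceeds an explicit threshold. The threshold is free of the dimension and has order $\sqrt{\log m}$ for fixed $\eps$. It is sharp up to a constant factor whenever $\eps\ge m^{-c_0}$, for an absolute constant $c_0>0$. In particular, any fixed positive radius gives convexity once $\log(1/\eps)$ has order $(\log m)^{2/3}$, whereas radius zero requires order $m$ in high dimension. Second, for type-$1$ balls, the region is convex up to an exponentially small change of a radius of order $\eps\sqrt{\log(m/\eps)}$, and exactly convex for larger radii if the right-hand side is constant. Furthermore, the type-$\infty$ model can be optimized globally in randomized polynomial time.
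\end{abstract}

\section{Introduction}\label{sec:intro}

Consider $m$ linear requirements
\[
A(x)\,\xi\le b(x)
\]
on a decision $x$ in a convex set $X\subseteq\R^n$. The vector $\xi\in\R^q$ is random, and $A$ and $b$ are affine in $x$. A chance constraint allows the requirements to fail with probability at most $\eps$:
\[
\P\big[A(x)\,\xi\le b(x)\big]\ge 1-\eps. \tag{\textbf{CC}}
\]
It is called \emph{joint} if $m\ge2$. It has right-hand side (RHS) uncertainty if $A$ is constant, and left-hand side (LHS) uncertainty otherwise. Two examples of the joint LHS form follow.

\begin{example}[Blending]\label{exa:blend}
One unit of ingredient $j$ contains a random amount $\Xi_{ij}$ of contaminant $i$. A blend $x$ must respect all limits $h_i>0$ at once, so that $\P[\Xi x\le h]\ge1-\eps$. The rows of $\Xi$ are usually dependent.
\end{example}

\begin{example}[Reservoir Control]\label{exa:reservoir}
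A reservoir receives inflow $\xi_j$ in period $j$ and releases $x_j+\sum_{k<j}Y_{jk}\xi_k$, where $(x,Y)$ is the decision. Keeping the water level between two bounds in all of $T$ periods is a joint constraint with $m=2T$. Both $A$ and $b$ depend on the decision.
\end{example}

The classical convexity theorems do not reach such models. They cover a single Gaussian inequality~\cite{Kat63}, a single two-sided Gaussian inequality~\cite{LBV15}, and RHS uncertainty with a log-concave distribution~\cite{Pre95}. For joint LHS uncertainty, the literature seeks \emph{eventual convexity}, that is, convexity for all small $\eps$. Henrion and Strugarek~\cite{HS08} proved it for independent Gaussian rows, and later work couples the rows through copulas (see~\cite{ZL25} and its references). General dependence was treated by van Ackooij and Malick~\cite{AM19} and by Laguel et al.~\cite{LAMR22}, using the spherical-radial decomposition of an elliptical distribution. The resulting threshold deteriorates with the dimension. For a standard Gaussian $\xi$ and a constant $b>0$, this argument requires $\eps\le\tail(\sqrt{q+1})$, where $\tail$ is the Gaussian tail function. For $q=100$ this is less than $10^{-23}$.

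When $\P$ is only an estimate, one guards against all nearby distributions. Let $\mathsf W_1(\mathbb Q,\P)$ and $\mathsf W_\infty(\mathbb Q,\P)$ be the smallest possible mean and the smallest possible essential supremum of $\|\xi'-\xi\|$ over couplings of $\xi'\sim\mathbb Q$ and $\xi\sim\P$. For $k\in\{1,\infty\}$, the pessimistic chance constraint of type $k$ and radius $\delta$ is
\[
\inf_{\mathbb Q\,:\,\mathsf W_k(\mathbb Q,\P)\le\delta}\mathbb Q\big[A(x)\,\xi\le b(x)\big]\ge1-\eps. \tag{\textbf{P-CC}}
\]
We write $\cX_k(\delta)\subseteq X$ for its feasible region. With an empirical $\P$, it is handled by mixed-integer reformulations~\cite{Xie21,CKW18} or by convex approximations~\cite{JX23,WJS26}. Shen and Jiang~\cite{SJ21} showed that a continuous $\P$ can make $\cX_1(\delta)$ convex. They did so for RHS uncertainty with a log-concave (or $\alpha$-concave) $\P$, and for one two-sided inequality with an elliptical, star-unimodal $\P$. In the Gaussian case, both results carry over to (\textbf{P-CC}) a convexity that (\textbf{CC}) already has.

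We know of no convexity theorem for (\textbf{P-CC}) with general joint LHS uncertainty. Here there is almost no convexity of (\textbf{CC}) to inherit, and we show that the ambiguity supplies it. Put
\begin{equation}\label{eq:threshold}
z:=\sqrt{\log\frac1\eps},\qquad L:=\sqrt{\log\frac m\eps},\qquad
\delta^*:=\max\left\{\frac{L}{z^2},\ \min\Big\{\frac{L^2}{z^3},\Big(\frac{L^2}{z}\Big)^{1/3}\Big\}\right\}.
\end{equation}
Under the assumptions of Section~\ref{sec:defs}, and with a constant $C$ that depends only on two condition numbers defined there, we prove the following.
\begin{enumerate}
\item The region $\cX_\infty(\delta)$ is convex if $\delta\ge C\delta^*$, and the worst-case violation probability is a convex function on it. The reference distribution need not be elliptical or symmetric. As a consequence, linear functions can be minimized over $\cX_\infty(\delta)$ in randomized polynomial time.
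\item If $\delta/\eps\ge CL$, the convex hull of $\cX_1(\delta)$ lies in $\cX_1(\delta-\eps e^{-\delta^2/(8\eps^2)})$. If $b$ is constant and also $\delta/\eps\ge C\sqrt{\min\{m,q\}}$, then $\cX_1(\delta)$ is convex.
\item The threshold $\delta^*$ is sharp up to a constant factor for $\eps\ge m^{-c_0}$. Without ambiguity, convexity can fail unless $\eps$ is exponentially small in $\min\{m,q\}$. So the dimension dependence of the spherical-radial argument cannot be removed.
\end{enumerate}
The table summarizes the case of a standard Gaussian $\P$ and a constant $b>0$. We have not determined the sharp threshold for type $1$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|ll}
\toprule
Ambiguity & Convex if & Can be non-convex if\\
\midrule
None & $\eps\le e^{-C\min\{m,q\}}$ (argument of~\cite{AM19}) & $\eps\ge e^{-c_0\min\{m,q\}}$ (Theorem~\ref{thm:lower})\\
Type $\infty$ & $\delta\ge C\delta^*$ (Theorem~\ref{thm:inf}) & $\delta\le c_0\delta^*$, $\eps\ge m^{-c_0}$ (Theorem~\ref{thm:lower})\\
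Type $1$ & $\delta/\eps\ge C(L+\sqrt{\min\{m,q\}})$ (Theorem~\ref{thm:one}) & \\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:defs} gives the definitions and assumptions. Section~\ref{sec:pess} contains the convexity theorems and their converses, and Section~\ref{sec:algo} treats computation. Theorem~\ref{thm:inf} and its central estimate are proved in the text. Standard tools are collected in Appendix~\ref{apx:prelim}, and the remaining proofs are in Appendix~\ref{apx:proofs}.

\noindent{\bf Notation}: The norm is Euclidean, $\ball$ is its closed unit ball, and $\Phi=1-\tail$ is the standard Gaussian distribution function. Row $i$ of the system is $(a_i(x),b_i(x))$. We write $\lesssim$ and $\asymp$ for inequalities up to factors that depend only on the parameter $\kappa$ below. Throughout $\eps\le1/4$, so $1\le z\le L$ and $1/z\le\delta^*\le L$.

\section{Key Definitions and Examples}\label{sec:defs}

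\begin{definition}
For $\kappa\ge1$, the class $\cL_\kappa(\R^q)$ consists of the distributions with a density $e^{-U}$ such that $U-\frac12\|\cdot\|^2$ and $\frac\kappa2\|\cdot\|^2-U$ are convex.
\end{definition}

\begin{assumption}\label{asm:ref}
The reference distribution $\P$ lies in $\cL_\kappa(\R^q)$ and has mean zero.
\end{assumption}

A nonzero mean can be moved into $b(x)$. The case $\kappa=1$ is the standard Gaussian. After a change of variables, it covers every nondegenerate Gaussian with its Mahalanobis transport norm, which is the norm used for LHS uncertainty in~\cite{SJ21}. Larger $\kappa$ allows other covariances and skewed distributions.

\begin{definition}
A \emph{needle} is the distribution of $p+Yv$, where $p\in\R^q$, $v\in\ball$, and the distribution of $Y$ lies in $\cL_\kappa(\R)$ and has mode $0$.
\end{definition}

Some condition on the rows is unavoidable.

\begin{example}
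Let $\xi$ be standard Gaussian and $h=\delta+\tail^{-1}(\eps)$. For the system $x_1\xi_1\le hx_1$, $x_2\xi_2\le hx_2$, the points $(1,0)$ and $(0,1)$ belong to $\cX_\infty(\delta)$. Their midpoint has worst-case violation probability $2\eps-\eps^2$. Thus no radius helps if the decision can switch a row off by scaling it to $0\le0$.
\end{example}

We exclude this by keeping each row in an affine hyperplane that misses the origin.

\begin{assumption}\label{asm:rows}
There are $\Gamma\ge1$ and $(w_i,\bar w_i)\in\R^q\times\R$ such that, for all $i$ and all $x\in X$,
\[
w_i^\top a_i(x)+\bar w_i\,b_i(x)=1,\qquad \|w_i\|\,\|a_i(x)\|\le\Gamma,\qquad |\bar w_i\,b_i(x)|\le\Gamma .
\]
\end{assumption}

For compact $X$, such a $\Gamma$ exists exactly when no set $\{(a_i(x),b_i(x)):x\in X\}$ has the origin in its affine hull. Nothing is assumed about the relation between different rows.

\begin{example}
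(a) If $b>0$ is constant, take $w_i=0$ and $\bar w_i=1/b_i$. Then $\Gamma=1$ for every $A$ and $X$.

(b) In Example~\ref{exa:blend}, let row $i$ of $\Xi$ be $\mu_i+S_i\xi$, where $\xi$ is standard Gaussian and $\Sigma_i=S_iS_i^\top\succ0$. Then $a_i(x)=S_i^\top x$ and $b_i(x)=h_i-\mu_i^\top x$. Put $M=\max_i\|\Sigma_i^{-1/2}\mu_i\|$, $w_i=S_i^\top\Sigma_i^{-1}\mu_i/h_i$ and $\bar w_i=1/h_i$. On the convex set $\{x:b_i(x)\ge2M\|a_i(x)\|\ \forall i\}$ we have $h_i\ge b_i(x)/2\ge M\|a_i(x)\|$, so $\Gamma=2$. This set contains $\cX_\infty(\delta)$ when $\delta+\tail^{-1}(\eps)\ge2M$.

(c) In Example~\ref{exa:reservoir}, the latest inflow enters each row with coefficient $\pm1$, whatever the decision. Taking $w_i$ to be the corresponding signed coordinate vector and $\bar w_i=0$ gives $\Gamma=\sup_{i,x}\|a_i(x)\|$. The vector $b(x)$ is unrestricted.
\end{example}

\section{Pessimistic Chance Constraint}\label{sec:pess}

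Both types of ball are described by the function
\[
V(x,\rho):=\P\big[\,a_i(x)^\top\xi+\rho\|a_i(x)\|>b_i(x)\ \text{ for some }i\,\big].
\]
Under Assumptions~\ref{asm:ref}--\ref{asm:rows} it is continuous, because $\P$ has a density and no row vanishes. For a row with $a_i\ne0$, set
\[
\sigma_i:=\|a_i\|,\qquad \nu_i:=a_i/\sigma_i,\qquad t_i:=b_i/\sigma_i,
\]
and let $d(\xi):=\min_i(t_i-\nu_i^\top\xi)$. If the rows with $a_i=0$ hold, then $V(x,\rho)=\P[d(\xi)<\rho]$, and $d^+$ is the distance to the unsafe set.

\begin{proposition}[Known; see~\cite{Xie21,SJ21}]\label{prop:reform}
The worst-case violation probability over the type-$\infty$ ball is $V(x,\delta)$. For $\delta>0$,
\[
\cX_1(\delta)=\Big\{x\in X:\ \sup_{r\ge0}\Big(\eps r-\int_0^rV(x,\rho)\dd\rho\Big)\ge\delta\Big\}.
\]
\end{proposition}

The first statement holds because each point can be moved by $\delta$ toward the nearest unsafe point. The second is the reformulation $\delta/\eps+\mathrm{CVaR}_{1-\eps}(-d^+)\le0$ of~\cite[Theorem~1]{Xie21}, as stated in~\cite[Proposition~1]{SJ21}, combined with $\E(r-d^+)^+=\int_0^rV(x,\rho)\dd\rho$.

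\subsection{Joint (P-CC) with a Type-$\infty$ Ball}\label{sec:inf}

\begin{theorem}\label{thm:inf}
For each $\kappa\ge1$ there are constants $\eps_\kappa\in(0,1/4]$ and $C_\kappa\ge1$, with $\eps_1=1/4$, for which the following holds. Suppose that Assumptions~\ref{asm:ref}--\ref{asm:rows} hold, $\eps\le\eps_\kappa$, and
\[
\delta\ge C_\kappa\Gamma^2\delta^* .
\]
Then $\cX_\infty(\delta)$ is convex, and $V(\cdot,\delta)$ is a convex function on it.
\end{theorem}

For fixed $\eps$, the threshold has order $\sqrt{\log m}$. If $\eps$ is a fixed negative power of $m$, it has order $1/\sqrt{\log m}$ and tends to zero. For fixed $\delta>0$, the hypothesis holds once $\log(1/\eps)$ exceeds a multiple of $(\log m)^{2/3}$.

The idea is as follows. The term $\rho\|a_i(x)\|$ is strictly convex in the directions that rotate row $i$. We decompose $\P$ into needles and show that this extra curvature makes the violation probability convex on each of them. For that to work, every needle must be centered well inside the safe set, which the next two lemmas ensure.

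\begin{lemma}\label{lem:needle}
Let $\P\in\cL_\kappa(\R^q)$ and let $\cC$ be closed. Then $\P$ is a mixture of needles, each of which gives $\cC$ mass at least $\P(\cC)$.
\end{lemma}

This is a localization lemma in the tradition of Lov\'asz and Simonovits~\cite{LS93}. Their needles are segments, and the density may increase up to an endpoint, which would defeat our argument. We therefore use a discrete form of Eldan's stochastic localization~\cite{Eld13}. The idea of steering that process so as to preserve a constraint is known; see~\cite{Kla17} and~\cite[Section~4.2]{KV25}. We include a proof because we need the two-sided curvature bound.

\begin{lemma}\label{lem:core}
Let Assumption~\ref{asm:ref} hold. For $i\le m$, let $\nu_i$ be a unit vector and let $e_i\perp\nu_i$ be a unit vector or zero. Suppose that $\P[\nu_i^\top\xi\le h_i\ \forall i]\ge1-\eps$. For $\lambda,D_0>0$, the closed convex set
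\[
\cC:=\big\{\xi:\ \nu_i^\top\xi\le h_i-D_0,\ \ (\nu_i^\top\xi)^2+(e_i^\top\xi)^2\le\lambda^2\ \ \forall i\big\}
\]
satisfies $1-\P(\cC)\le5me^{-\lambda^2/4}+\eps\exp(\sqrt\kappa\lambda D_0+\kappa D_0^2/2)$. If $\kappa=1$, the first term can be replaced by $me^{-\lambda^2/2}$.
\end{lemma}

The proof adapts Nazarov's argument for the Gaussian perimeter of a polytope (see~\cite{KOS08}).

We now set up the local computation. Fix a segment $x(s)$, $s\in[0,1]$, in $X$, a point $s_0\in(0,1)$, and a level $\rho_1\ge 0$ with $V(x(s_0),\rho_1)\le\eps$. Discard the rows with $a_i(x(s_0))=0$. This leaves $V(x(s_0),\cdot)$ unchanged and can only lower $V$ elsewhere. Let $e_i$ be the unit vector in the direction of $\mathrm d\nu_i/\mathrm ds$ at $s_0$, or zero if this derivative vanishes. Unless an argument is shown, all quantities are evaluated at $s_0$.

A \emph{ray decomposition} is a finite measure $\Pi$ on triples $(p,v,f)$, with $v\in\ball$ and $f>0$, such that
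\[
\E\,\varphi(\xi)=\int\!\!\int_0^\infty\varphi(p+yv)f(y)\dd y\dd\Pi\qquad\text{for all Borel }\varphi\ge0 .
\]
It is \emph{admissible up to level $\rho_1$} if there are constants $D_0,\lambda,K>0$ such that, on almost every ray, $d(p)\ge\rho_1+D_0$, all $|\nu_i^\top p|$ and $|e_i^\top p|$ are at most $\lambda$, and $f$ is $C^1$ with $f+|f'|\le Ke^{-y^2/4}$.

Let $0\le\rho\le\rho_1$, and ignore the rays that stay in $\{d\ge\rho\}$. Every other ray leaves this set at a point $\xi^*=p+yv$ through some row, the first one in case of a tie. Dropping the index of that row, define
\[
c:=\nu^\top v\in(0,1],\qquad D:=t-\rho-\nu^\top p=cy,\qquad \beta:=-\frac{f'(y)}{f(y)},\qquad \mathrm dM_\rho:=\frac{f(y)}{c}\dd\Pi .
\]
Now move $(s,\rho)$ along a line with velocity $(s',\rho')$, keeping the row fixed. From here on, primes denote derivatives along this line. Put $u:=cy'$ and $\omega:=\sigma'/\sigma$.

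\begin{lemma}\label{lem:second}
Let $\Pi$ be admissible up to level $\rho_1$. For each $\rho\in[0,\rho_1]$ there is a $C^2$ function $\underline V_\rho\le V$ near $(s_0,\rho)$ that equals $V$ at that point. The size of the neighborhood and the bounds on its first two derivatives are uniform in $\rho$. At $(s_0,\rho)$,
\begin{gather}
\underline V_\rho'=-\int u\dd M_\rho,\qquad \underline V_\rho''=\int\cE\dd M_\rho,\nonumber\\
\cE:=\frac\beta cu^2+\frac{2u}{c}\,\nu'^\top v+2\omega(u+\rho')+\rho\|\nu'\|^2,\label{eq:E}\\
\omega=\hat\omega-\sigma\bar w\rho',\qquad \hat\omega:=-\sigma w^\top\nu'-\sigma\bar w\,(u+\nu'^\top\xi^*).\label{eq:omega}
\end{gather}
Moreover, for $0\le\rho_a<\rho_b\le\rho_1$ and Borel $\varphi\ge0$,
\begin{equation}\label{eq:coarea}
\int_{\rho_a}^{\rho_b}\!\!\int\varphi(\xi^*)\dd M_\rho\dd\rho=\E\big[\varphi(\xi);\ \rho_a\le d(\xi)<\rho_b\big].
\end{equation}
\end{lemma}

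The last term of~\eqref{eq:E} is the contribution of the ambiguity. The central estimate shows that half of it suffices. Define
\[
\cE_0:=\frac\beta cu^2+\frac{2u}{c}\,\nu'^\top v+2\hat\omega u+\frac\rho2\|\nu'\|^2,
\]
so that $\cE\ge\cE_0$ when $\rho'=0$. Let $\eps_\kappa$ and $z_0\asymp z$ be as in Lemma~\ref{lem:quantile} of Appendix~\ref{apx:prelim}.

\begin{proposition}\label{prop:curv}
If $\eps\le\eps_\kappa$ and $C_\kappa$ is large enough, there is a ray decomposition, admissible up to level $\rho_1$, on which $\cE_0\ge z_0u^2/4$ for every velocity and every $\rho\in[C_\kappa\Gamma^2\delta^*,\rho_1]$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:core} with
\[
h_i=t_i-\rho_1,\qquad \lambda=2\sqrt{\log(20m/\eps)},\qquad D_0=\frac{z^2}{8\sqrt\kappa\,\lambda}.
\]
Then $\sqrt\kappa\lambda D_0+\kappa D_0^2/2\le z^2/4$, so $1-\P(\cC)\le\eps/4+\eps^{3/4}$. Decompose $\P$ by Lemma~\ref{lem:needle}, and cut each needle at its mode $p$ into two rays. By Lemma~\ref{lem:quantile}(b), $\cC$ contains the segment from $p-z_0v$ to $p+z_0v$. Hence the decomposition is admissible, and
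\[
\beta\ge y\ge z_0,\qquad D_0\le D\le t+\lambda,\qquad t\ge\rho+z_0 ,
\]
where the last inequality is Lemma~\ref{lem:quantile}(c). Put $J:=y/c=D/c^2=y^2/D$, so that $\beta/c\ge J\ge z_0$.

Assumption~\ref{asm:rows} gives $\sigma\|w\|\le\Gamma$ and $\sigma|\bar w|\le\Gamma/t$. Since $\nu'$ is a multiple of $e$, we also have $|\nu'^\top\xi^*|\le(\lambda+y)\|\nu'\|$. With $H:=1/c+\Gamma+\Gamma(\lambda+y)/t$, it follows that
\[
\cE_0\ge\Big(J-\frac{2\Gamma}t\Big)u^2-2H|u|\,\|\nu'\|+\frac\rho2\|\nu'\|^2\ge\Big(J-\frac{2\Gamma}t-\frac{2H^2}\rho\Big)u^2 .
\]
Because $\lambda\asymp L$ and $D_0\asymp z^2/L$,
\[
\frac{H^2}{J}\le4\Big(\frac1D+\frac{\Gamma^2}{J}+\frac{\Gamma^2\lambda^2}{t^2J}+\frac{\Gamma^2D}{t^2}\Big)
\lesssim\Gamma^2\Big(\frac L{z^2}+\frac{L^2}{z(\rho+z)^2}\Big)\le2\Gamma^2\delta^* .
\]
The last step follows from~\eqref{eq:threshold} and $\rho\ge\delta^*$. In addition, $\Gamma/(tJ)\lesssim\Gamma/(\rho z)\le1/C_\kappa$. For large $C_\kappa$ we obtain $2H^2/\rho\le J/2$ and $2\Gamma/t\le J/4$, and so $\cE_0\ge Ju^2/4$.
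\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
First, suppose that $V(x(s),\delta)\le\eps$ along an entire segment. Apply Proposition~\ref{prop:curv} and Lemma~\ref{lem:second} with $\rho=\rho_1=\delta$ and $\rho'=0$. At every interior point, $V(x(\cdot),\delta)$ is touched from below by a $C^2$ function with nonnegative second derivative. By Lemma~\ref{lem:touch}, it is convex on the segment.

Second, suppose only that the endpoints are feasible. By Lemma~\ref{lem:quantile}(c) and Assumption~\ref{asm:rows}, they satisfy
\begin{equation}\label{eq:soc}
b_i\ge(\delta+z_0)\|a_i\|\quad\text{and}\quad b_i>0\qquad\text{for all }i .
\end{equation}
These conditions are convex, so they hold along the segment. For $\varsigma\in(0,1]$, let $V_\varsigma(s)$ be the value of $V(x(s),\delta)$ when $\xi$ is replaced by $\varsigma\xi$. This is the violation probability of the system $(\varsigma A,b)$ at radius $\delta/\varsigma$. That system has the same $\Gamma$, so the first step applies to it.

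The function $V_\varsigma(s)$ is jointly continuous. By~\eqref{eq:soc}, it is either identically zero or strictly increasing in $\varsigma$, and it is at most $m\exp(-z_0^2/(2\varsigma^2))$. Hence there is a largest $\varsigma\le1$ with $\max_sV_\varsigma(s)\le\eps$. For this value, $V_\varsigma$ is convex in $s$. If $\varsigma<1$, then
\[
\max_sV_\varsigma(s)=\max\{V_\varsigma(0),V_\varsigma(1)\}<\eps,
\]
and $\varsigma$ could be increased. Therefore $\varsigma=1$. The whole segment is feasible, and $V(\cdot,\delta)$ is convex on it.
\end{proof}

In the basic Gaussian case, the same proof gives a numerical test.

\begin{corollary}\label{cor:explicit}
Let $\P$ be standard Gaussian, let $b>0$ be constant, and put $z_\eps=\tail^{-1}(\eps)$. The conclusions of Theorem~\ref{thm:inf} hold if $\delta>0$ and some $\lambda,D_0>0$ satisfy
\[
me^{-\lambda^2/2}+\eps\,e^{\lambda D_0+D_0^2/2}<\frac12,\qquad
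\delta\Big(D_0-\frac2{\delta+z_\eps}\Big)\ge\max\Big\{1,\Big(\frac{\delta+\lambda}{\delta+z_\eps}\Big)^2\Big\}.
\]
\end{corollary}

For example, take $m=100$ and $\lambda=3.5$. In every dimension, a radius of $3.2$ standard deviations suffices for $\eps=10^{-2}$, a radius of $1.5$ for $\eps=10^{-3}$, and a radius of $0.5$ for $\eps=10^{-6}$. The respective values of $D_0$ are $0.84$, $1.3$ and $2.6$.

\subsection{Joint (P-CC) with a Type-$1$ Ball}\label{sec:one}

A type-$1$ ball lets the adversary move mass $\eps$ over a distance $\delta/\eps$, so this ratio takes the role of the radius. Two new difficulties arise. The variable $r$ in Proposition~\ref{prop:reform} changes with $x$, and the integral includes levels near $\rho=0$, where~\eqref{eq:E} has no extra curvature.

\begin{theorem}\label{thm:one}
Suppose that Assumptions~\ref{asm:ref}--\ref{asm:rows} hold and $\eps\le\eps_\kappa$. There is a constant $C'_\kappa$, depending only on $\kappa$, such that the following hold.
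\begin{enumerate}
\item[(i)] If $\delta/\eps\ge C'_\kappa\Gamma^2L$, then there is a convex set $\mathcal Y$ with
\[
\cX_1(\delta)\subseteq\mathcal Y\subseteq\cX_1\big(\delta-\eps\,e^{-\delta^2/(8\eps^2)}\big).
\]
\item[(ii)] If $b>0$ is constant and $\delta/\eps\ge C'_\kappa\big(L+\sqrt{\min\{m,q\}}\big)$, then $\cX_1(\delta)$ is convex.
\end{enumerate}
\end{theorem}

The set in (i) is explicit. It is defined by $\sup_{r\ge0}\big(\eps r-\int_0^rV(x,\frac{\delta}{2\eps}+\rho)\dd\rho\big)\ge\delta/2$.

\subsection{Loss of Convexity Below the Threshold}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $\eps\le1/4$, let $\P$ be standard Gaussian, and let $b$ be the all-ones vector. In each case below, there is an affine map $A:[0,1]\to\R^{m\times q}$ such that $0$ and $1$ belong to $\cX_\infty(\delta)$ but $1/2$ does not.
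\begin{enumerate}
\item[(i)] $\eps\ge m^{-c_0}$, $q\ge m+2$ and $0\le\delta\le c_0\delta^*$. In this case $V(1/2,\delta)\ge1.1\,\eps$.
\item[(ii)] $\delta=0$ and $\eps\ge\exp(-c_0\min\{m,q\})$.
\end{enumerate}
\end{theorem}

Part (i) matches Theorem~\ref{thm:inf}. For a fixed radius $\delta>0$ and large $m$ and $q$, the two results locate the onset of convexity at $\log(1/\eps)$ of order $(\log m)^{2/3}$. Part (ii) matches the spherical-radial bound, which we rederive at the end of Appendix~\ref{apx:one}. For $\delta=0$, the onset is therefore at order $\min\{m,q\}$.

\section{Solution Approach for Pessimistic Chance Constraint}\label{sec:algo}

Under the hypotheses of Theorem~\ref{thm:inf}, every local minimizer of a convex function over $\cX_\infty(\delta)$ is global. Since $V$ is itself convex there, Monte Carlo estimates are accurate enough for global optimization.

\begin{corollary}\label{cor:algo}
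Assume the hypotheses of Theorem~\ref{thm:inf}. Suppose that we can sample from $\P$ and test membership in $X$, and that we know $x_0$ and $R>0$ with
\[
x_0+R\ball\subseteq\cX_\infty(\delta)\subseteq x_0+\ball,\qquad V(x_0,\delta)\le\eps/2 .
\]
Given a linear objective of unit norm and $\eta\in(0,1)$, a randomized algorithm finds, with probability $1-\eta$, a point within distance $\eta$ of $\cX_\infty(\delta)$ whose value exceeds the infimum by at most $\eta$. The expected number of samples, tests and arithmetic operations is polynomial in $n,m,q,1/\eps,1/R$ and $1/\eta$.
\end{corollary}

\begin{appendices}

\section{Preliminary Results}\label{apx:prelim}

\begin{proposition}[\cite{Pre95,BL76,BL96,BGL14}]\label{prop:known}
Marginals of log-concave functions are log-concave. Let $\varrho$ have a density $e^{-U}$ such that $U(\xi)-\frac12\xi^\top Q\xi$ is convex, where $Q\succeq I$. Then:
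\begin{enumerate}
\item[(a)] the covariance matrix of $\varrho$ is at most $Q^{-1}$;
\item[(b)] $\varrho[\theta^\top(\xi-\bar\xi)>t]\le e^{-t^2/2}$ for unit $\theta$ and $t\ge0$, where $\bar\xi$ is the mean;
\item[(c)] $\varrho(S+t\ball)\ge\Phi(\Phi^{-1}(\varrho(S))+t)$ for closed $S$ and $t\ge0$.
\end{enumerate}
\end{proposition}

Integrals of log-convex functions are log-convex by H\"older's inequality. Together with the first statement above, this shows that both curvature bounds pass to marginals. In particular, orthogonal projections of members of $\cL_\kappa$ belong to $\cL_\kappa$.

\begin{lemma}\label{lem:quantile}
There are $\eps_\kappa\in(0,1/4]$, with $\eps_1=1/4$, and $k_\kappa>0$ such that the following hold for $\eps\le\eps_\kappa$ and $z_0:=k_\kappa z$. Let $Y$ have a distribution in $\cL_\kappa(\R)$ with mode $0$ and density $f$.
\begin{enumerate}
\item[(a)] For $y\ge0$, we have $y\le-f'(y)/f(y)\le\kappa y$ and $f(y)\le\sqrt\kappa\,e^{-y^2/2}$. Also $\E Y^2\le1$.
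\item[(b)] A closed interval that contains $Y$ with probability at least $1-\eps/4-\eps^{3/4}$ contains $[-z_0,z_0]$.
\item[(c)] Under Assumption~\ref{asm:ref}, if $\nu$ is a unit vector and $\P[\nu^\top\xi>h]\le\eps$, then $h\ge z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature bounds give the estimate on $f'/f$, and hence $f(0)e^{-\kappa y^2/2}\le f(y)\le f(0)e^{-y^2/2}$. Thus $1\le\sqrt{2\pi}f(0)\le\sqrt\kappa$. Also $\E Y^2\le-\int yf'(y)\dd y=1$. This proves (a).

It follows that, for $y\ge0$, each of the events $Y>y$ and $Y<-y$ has probability at least $\kappa^{-1/2}\tail(\sqrt\kappa y)$. For $\eta<1/(2\sqrt\kappa)$, put $y(\eta)=\kappa^{-1/2}\tail^{-1}(\sqrt\kappa\eta)>0$. A closed interval of probability at least $1-\eta$ must contain $\pm y(\eta)$. In (c), $\nu^\top\xi$ is distributed as $Y-\E Y$ for some such $Y$, so $h\ge y(\eps)-|\E Y|\ge y(\eps)-1$. Since $y(\eta)\sim\sqrt{(2/\kappa)\log(1/\eta)}$ as $\eta\to0$, both (b) and (c) hold for small $\eps_\kappa$ and $k_\kappa$. If $\kappa=1$, then $\E Y=0$, and $\eps/4+\eps^{3/4}<0.42$ for all $\eps\le1/4$.
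\end{proof}

\begin{lemma}\label{lem:touch}
A continuous function $\varphi$ on $[0,1]$ is convex if, at each interior point, it is touched from below by a $C^2$ function with nonnegative second derivative at that point.
\end{lemma}

\begin{proof}
Otherwise $\varphi(s)+\gamma s+\eta s^2$ has an interior local maximum for some $\gamma\in\R$ and $\eta>0$. There the touching function has second derivative at most $-2\eta$.
\end{proof}

\section{Proofs}\label{apx:proofs}

\subsection{Proof of Lemma~\ref{lem:needle}}

For $q=1$, $\P$ is a needle. Let $q\ge2$, let $N$ be large, and put $h=N^{-4/5}$. We run $N$ steps of a random walk on distributions of the form
\[
\varrho(\mathrm d\xi)\propto\exp\big(a^\top\xi-\tfrac12\xi^\top B\xi\big)\,\P(\mathrm d\xi),\qquad B\succeq0,
\]
starting from $\P$. Let $\bar\xi$ be the mean of the current $\varrho$, and let $\ell_1\le\ell_2$ be the two smallest eigenvalues of $B$. In a plane spanned by corresponding eigenvectors, choose a unit vector $\theta$ orthogonal to $\int_\cC(\xi-\bar\xi)\dd\varrho$. Put $T=\sqrt h\,\theta^\top(\xi-\bar\xi)$, and move to one of the distributions $\varrho_\pm\propto e^{\pm T-T^2/2}\varrho$, each with probability $1/2$. This replaces $B$ by $B+h\theta\theta^\top$.

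We have $|e^{T-T^2/2}-1-T|\lesssim|T|^3$ for all real $T$, and $\int|T|^3\dd\varrho\lesssim h^{3/2}$ by Proposition~\ref{prop:known}(b). Since $\int T\dd\varrho=0$, it follows that $\varrho_\pm=(1\pm T)\varrho+O(h^{3/2})$ in total variation. Also $\int_\cC T\dd\varrho=0$ by the choice of $\theta$. Summing over the steps, the final state $\varrho_N$ satisfies
\[
\|\E\varrho_N-\P\|_{\mathrm{TV}}\lesssim N^{-1/5},\qquad |\varrho_N(\cC)-\P(\cC)|\lesssim N^{-1/5}\quad\text{on every path}.
\]

By the Sherman--Morrison formula, one step lowers $\operatorname{tr}(I+B)^{-1}$ by
\[
\frac{h\|(I+B)^{-1}\theta\|^2}{1+h\,\theta^\top(I+B)^{-1}\theta}\ge\frac{h}{2(1+\ell_2)^2}.
\]
The trace starts at $q$, and $\ell_2$ never decreases. So at the end $(1+\ell_2)^2\ge N^{1/5}/(2q)$.

Let $\theta_1$ be a unit eigenvector of the final $B$ for $\ell_1$. For $\xi\sim\varrho_N$, the potential of $\theta_1^\top\xi$ has curvature between $1+\ell_1$ and $\kappa+\ell_1$. Replacing the component of $\xi$ orthogonal to $\theta_1$ by its mean therefore gives a needle $\tilde\varrho_N$, with $v=\theta_1/\sqrt{1+\ell_1}$. By Proposition~\ref{prop:known}(a), the mean squared displacement is at most $q/(1+\ell_2)$, which tends to zero uniformly over paths. Hence $\E\tilde\varrho_N\to\P$ weakly. Moreover, for each $\eta>0$ and all large $N$,
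\begin{equation}\label{eq:closed}
\tilde\varrho_N(\cC+\eta\ball)\ge\P(\cC)-\eta\quad\text{on every path}.
\end{equation}

A needle depends continuously on $p$, $v$ and the distribution of $Y$. The last two range over compact sets, by the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:quantile}(a). The random centers $p$ are tight, because each needle gives mass at least $3/4$ to $p+2\ball$ and $\E\tilde\varrho_N$ converges. Along a subsequence, the distribution of the parameters thus converges, and the limit represents $\P$ as a mixture of needles. Condition~\eqref{eq:closed} is closed in the parameters by the portmanteau theorem, so it holds almost surely in the limit. Letting $\eta\downarrow0$ along a sequence completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:core}}

Let $G$ be the set on which, for all $i$, we have $(\nu_i^\top\xi)^2+(e_i^\top\xi)^2\le\lambda^2$ and $\nu_i^\top\nabla U(\xi)\le\sqrt\kappa\lambda$. For each $i$, the first condition fails with probability at most $4e^{-\lambda^2/4}$ by Proposition~\ref{prop:known}(b). For the second, the upper curvature bound gives
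\[
1=\int e^{-U(\xi-s\nu_i)}\dd\xi\ge\E\exp\big(s\,\nu_i^\top\nabla U(\xi)-\kappa s^2/2\big),
\]
so it fails with probability at most $e^{-\lambda^2/2}$. Thus $1-\P(G)\le5me^{-\lambda^2/4}$. If $\kappa=1$, then $\nabla U(\xi)=\xi$, the first condition implies the second, and it fails with probability at most $e^{-\lambda^2/2}$.

Partition $G\setminus\cC$ into sets $S_i$ according to the first index $i$ that maximizes $\nu_i^\top\xi-h_i$. On $S_i$ this maximum exceeds $-D_0$. Translation by $D_0\nu_i$ raises the $i$th expression by $D_0$ and every other one by at most $D_0$. So $i$ remains the first maximizer, and the maximum becomes positive. The sets $S_i+D_0\nu_i$ are therefore disjoint and have total mass at most $\eps$. Finally,
\[
\P(S_i+D_0\nu_i)=\int_{S_i}e^{-U(\xi+D_0\nu_i)}\dd\xi\ge e^{-\sqrt\kappa\lambda D_0-\kappa D_0^2/2}\,\P(S_i).
\]
Summing over $i$ proves the lemma. \qed

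\subsection{Proof of Lemma~\ref{lem:second}}

Let $F(y)=\int_y^\infty f$. On each ray, fix the row through which it leaves at $(s_0,\rho)$. For $(s,\tilde\rho)$ near $(s_0,\rho)$, put
\[
D(s,\tilde\rho)=t(s)-\tilde\rho-\nu(s)^\top p,\qquad c(s)=\nu(s)^\top v,\qquad
\underline V_\rho(s,\tilde\rho)=\int F\Big(\frac{D(s,\tilde\rho)}{c(s)}\Big)\dd\Pi,
\]
where the integrand is zero if $c(s)\le0$. The vector $\nu(s)$ stays in the span of $\nu(s_0)$ and $e$, and the projection of $p$ on this span is bounded. Hence $D$ and $c$ have uniformly bounded derivatives, and $D\ge D_0/2$, on a neighborhood that depends neither on the ray nor on $\rho$.

The integrand is the mass of the part of the ray that violates the fixed row. So $\underline V_\rho\le V$, with equality at $(s_0,\rho)$. With $y=D/c$ we have $1/c\le2y/D_0$. The first two derivatives of the integrand are thus bounded by a polynomial in $y$ times $e^{-y^2/4}$. They are uniformly bounded and vanish as $c\downarrow0$. By dominated convergence, $\underline V_\rho$ is $C^2$ and may be differentiated under the integral.

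For fixed $\xi$, let $g=t-\nu^\top\xi$. The function $\sigma g=b-a^\top\xi$ is affine along the line. From $a'=\sigma'\nu+\sigma\nu'$, $a''=0$ and $\nu^\top\nu'=0$ we get $\sigma''=\sigma\|\nu'\|^2$. Hence
\[
g''=-2\omega g'-\|\nu'\|^2g .
\]
Differentiate the identity $t-\nu^\top(p+yv)=\rho$ twice, and evaluate $g,g',g''$ at $\xi^*$. This gives
\[
g'=u+\rho',\qquad -cy''=2c'y'-g''=\frac{2u}{c}\nu'^\top v+2\omega(u+\rho')+\rho\|\nu'\|^2 .
\]
Since $F(y)'=-fy'$ and $F(y)''=f\,(\beta y'^2-y'')$, the formulas for $\underline V_\rho'$ and $\underline V_\rho''$ follow. Differentiating $\sigma(w^\top\nu+\bar wt)=1$ gives $\omega=-\sigma(w^\top\nu'+\bar wt')$. Substituting $t'=u+\rho'+\nu'^\top\xi^*$ yields~\eqref{eq:omega}.

Finally, on each ray the exit parameter $y=\min_{i:\,\nu_i^\top v>0}(t_i-\rho-\nu_i^\top p)/(\nu_i^\top v)$ is decreasing and piecewise affine in $\rho$, with slope $-1/c$. The substitution $\rho\mapsto y$ gives~\eqref{eq:coarea}. \qed

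\subsection{Proof of Corollary~\ref{cor:explicit}}

Use the given $\lambda$ and $D_0$ in Lemma~\ref{lem:core}, with $h_i=t_i-\delta$. Then $\P(\cC)>1/2$. The needles are Gaussian, so their centers $p$ lie in $\cC$, and $\beta=y$. With $w=0$, $\sigma\bar w=1/t$, $\rho=\delta$ and $\rho'=0$, formula~\eqref{eq:E} becomes
\[
\cE=\Big(D-\frac{2c^2}t\Big)y'^2+\frac{2y'}{t}\,\nu'^\top\big((\delta+\nu^\top p)v-cp\big)+\delta\|\nu'\|^2 .
\]
Since $c^2+(e^\top v)^2\le1$, the Cauchy--Schwarz inequality gives
\[
\big|(\delta+\nu^\top p)\,e^\top v-c\,e^\top p\big|\le\sqrt{(\delta+\nu^\top p)^2+(e^\top p)^2}\le\delta+\lambda .
\]
As $D\ge D_0$ and $t\ge\delta+z_\eps$, the second hypothesis implies $\cE\ge0$. That hypothesis persists when $\delta$ increases. So the proof of Theorem~\ref{thm:inf} applies, with $z_\eps$ in place of $z_0$. \qed

\subsection{Proof of Theorem~\ref{thm:one}}\label{apx:one}

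For $\rho_0\ge0$, define
\[
\Psi(x,r):=\eps r-\int_0^rV(x,\rho_0+\rho)\dd\rho=r\Big(\eps-\int_0^1V(x,\rho_0+\tau r)\dd\tau\Big),\qquad G(x):=\sup_{r\ge0}\Psi(x,r).
\]
The rescaling to $\tau\in[0,1]$ is borrowed from~\cite[Section~4.1]{SJ21}. We show that $\mathcal Y:=\{x\in X:G(x)\ge\delta_0\}$ is convex in each of two cases, where $C$ is a large constant depending only on $\kappa$:
\begin{enumerate}
\item[(A)] $\min\{\rho_0,\delta_0/\eps\}\ge C\Gamma^2L$;
\item[(B)] $\rho_0=0$, $b>0$ is constant (so that $w_i=0$ and $\Gamma=1$), and $\delta_0/\eps\ge C(L+\sqrt{\min\{m,q\}})$.
\end{enumerate}
Case (B) is part (ii), by Proposition~\ref{prop:reform}.

Let $x\in\mathcal Y$. If $A(x)=0$, then $G(x)=\infty$. Otherwise the concave function $\Psi(x,\cdot)$ has a unique maximizer $r$, determined by $V(x,\rho_0+r)=\eps$. Since $d$ is $1$-Lipschitz, Proposition~\ref{prop:known}(c) gives
\begin{equation}\label{eq:iso}
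V(x,\rho_0+r-h)\le\tail\big(\tail^{-1}(\eps)+h\big)\le\eps e^{-h^2/2}\qquad(h\ge0).
\end{equation}
Hence $\eps(r-\sqrt{\pi/2})\le G(x)\le\eps r$. With Lemma~\ref{lem:quantile}(c), we obtain
\begin{equation}\label{eq:r}
r\ge\delta_0/\eps,\qquad G(x)\ge\eps r/2,\qquad t_i\ge\rho_0+r+z_0 .
\end{equation}

\textbf{Step 1: on a segment contained in $\mathcal Y$, the minimum of $G$ is attained at an endpoint.}
Suppose not, and write $G(s)$ for $G(x(s))$. This function is lower semicontinuous. So for every small $\eta>0$, the function $G(s)-\eta s^2$ has a finite minimum at an interior point $s_0$. Let $r_0$ be the maximizer of $\Psi$ there. For $\tau\in(0,1)$, consider the level $\rho=\rho_0+\tau r_0$. We first give each level an admissible ray decomposition with
\begin{equation}\label{eq:gap}
\cE_0\ge k_0u^2,\qquad k_0:=\min\{1,z_0/4\}\gtrsim1 .
\end{equation}
Since $\delta^*\le L$, Proposition~\ref{prop:curv} with $\rho_1=\rho_0+r_0$ does this in case (A), and for $\tau\ge1/2$ in case (B).

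For $\tau<1/2$ in case (B), we use rays from the origin. By projecting onto the span of the rows of $A(x(0))$ and $A(x(1))$, we may assume that $q\le2m$. Take $p=0$, let $v$ follow the surface measure of the unit sphere, and let $f(y)=y^{q-1}e^{-U(yv)}$. By~\eqref{eq:r}, this is admissible up to level $r_0/2$, and $y\ge D=t-\rho\ge r_0/2\ge\rho$. Since $\E\nabla U=0$, we have $\|\nabla U(0)\|\le\kappa\,\E\|\xi\|\le\kappa\sqrt q$. For large $C$, therefore,
\[
y\beta=y\,v^\top\nabla U(yv)-(q-1)\ge y^2-\kappa\sqrt q\,y-q\ge y^2/2 .
\]
Here $\hat\omega=-(u+\nu'^\top\xi^*)/t$ and $v/c=\xi^*/D$. Thus
\[
\cE_0=\Big(\frac\beta c-\frac2t\Big)u^2+\frac{2\rho}{Dt}\,u\,\nu'^\top\xi^*+\frac\rho2\|\nu'\|^2
\ge\Big(\frac{y^2}{2D}-\frac2t-\frac{2\rho y^2}{D^2t^2}\Big)u^2\ge u^2,
\]
because $\rho\le D\le y$ and $t\ge D\ge r_0/2$ is large. This establishes~\eqref{eq:gap}.

By Lemma~\ref{lem:second}, the function
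\[
\overline\Psi(s,r):=r\Big(\eps-\int_0^1\underline V_{\rho_0+\tau r_0}(s,\rho_0+\tau r)\dd\tau\Big)
\]
is $C^2$ near $(s_0,r_0)$, majorizes $\Psi$, and equals it at that point. As $\Psi$ is differentiable in $r$, it follows that $\partial_r\overline\Psi=0$ there. Put $\Lambda:=\partial_s\overline\Psi(s_0,r_0)$ and $\av{\varphi}:=r_0\int_0^1\!\int\varphi\dd M_{\rho_0+\tau r_0}\dd\tau$. Let $Z:=\max_i|e_i^\top\xi^*|$. By~\eqref{eq:coarea} and Proposition~\ref{prop:known}(b),
\[
\av1\le\eps,\qquad \av{Z^2}\le\int_0^\infty\min\{\eps,2me^{-h/2}\}\dd h\lesssim\eps L^2 .
\]

Move $(s,r)$ with velocity $(s',r')$, so that $\rho'=\tau r'$. Lemma~\ref{lem:second} gives
\begin{equation}\label{eq:Psi}
\Lambda s'=\overline\Psi'=\frac{G(s_0)}{r_0}r'+\av u,\qquad \overline\Psi''=\frac{2r'}{r_0}\av u-\av\cE .
\end{equation}
The first identity, the Cauchy--Schwarz inequality and~\eqref{eq:r} imply
\begin{equation}\label{eq:u}
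\av{u^2}\ge\frac{\av u^2}{\eps}\ge\frac\eps8r'^2-\frac{(\Lambda s')^2}{\eps}.
\end{equation}
Next, \eqref{eq:omega} gives $|\omega|\le\Gamma(1+Z/t)\|\nu'\|+\Gamma(|u|+|\rho'|)/t$. Since $t\ge r_0$, $|\rho'|\le|r'|$ and $\rho'^2/\rho\le r'^2/r_0$,
\begin{align*}
\cE-\cE_0&=-2\sigma\bar w\rho'u+2\omega\rho'+\frac\rho2\|\nu'\|^2\\
&\ge-\frac{4\Gamma}t|\rho'u|-\frac{2\Gamma}t\rho'^2-2\Gamma^2\Big(1+\frac Zt\Big)^2\frac{\rho'^2}{\rho}
\ \ge\ -\frac{2\Gamma}{r_0}u^2-\frac{8\Gamma^2}{r_0}\Big(1+\frac{Z^2}{r_0^2}\Big)r'^2 .
\end{align*}
Combine this with~\eqref{eq:gap}, \eqref{eq:Psi} and $2r'u\le u^2+r'^2$, and then use~\eqref{eq:u} and $r_0\ge C\Gamma^2L$. For large $C$,
\[
-\overline\Psi''\ge\Big(k_0-\frac{3\Gamma}{r_0}\Big)\av{u^2}-\frac{9\Gamma^2}{r_0}\Big(\eps+\frac{\av{Z^2}}{r_0^2}\Big)r'^2
\ge\frac{k_0\eps}{32}r'^2-\frac{k_0}{2\eps}(\Lambda s')^2 .
\]

As $\Delta:=s-s_0\to0$, the maximizer $r(s)$ of $\Psi(x(s),\cdot)$ tends to $r_0$, by concavity and uniqueness. Expand $\overline\Psi$ to second order at $(s_0,r_0)$. The negative term in $(r(s)-r_0)^2$ absorbs the corresponding remainder, so
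\[
G(s)\le\overline\Psi(s,r(s))\le G(s_0)+\Lambda\Delta+\frac{k_0\Lambda^2}{4\eps}\Delta^2+o(\Delta^2).
\]
On the other hand, $G(s)\ge G(s_0)+2\eta s_0\Delta+\eta\Delta^2$ by the choice of $s_0$. Hence $\Lambda=2\eta s_0$ and $\eta\le k_0\eta^2/\eps$. This is false for small $\eta$.

\textbf{Step 2: $\mathcal Y$ is convex.}
Take a segment with endpoints in $\mathcal Y$. By~\eqref{eq:r} and convexity, $b_i\ge(\rho_0+\delta_0/\eps+z_0)\|a_i\|$ and $b_i>0$ along it. Define $G_\varsigma$ as $G$, with $\xi$ replaced by $\varsigma\xi$. Then $G_\varsigma/\varsigma$ is the function $G$ of the system $(\varsigma A,b)$ with offset $\rho_0/\varsigma$. Conditions (A) and (B) persist for $\rho_0/\varsigma$ and $\delta_0/\varsigma$, so Step~1 applies to $G_\varsigma$.

The choice $r=\delta_0/\eps+z_0/2$ shows that $G_\varsigma\ge\delta_0$ on the segment for small $\varsigma$. The map $(\varsigma,s)\mapsto G_\varsigma(s)\in[0,\infty]$ is continuous. Indeed, it is a supremum of continuous functions, and near a point with $A\neq0$ the supremum can be restricted to bounded $r$. So there is a largest $\varsigma\le1$ with $\min_sG_\varsigma(s)\ge\delta_0$.

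If $\varsigma<1$, then $G_\varsigma>\delta_0$ at both endpoints, since shrinking $\xi$ strictly lowers $V$ at all levels below $\min_it_i$ when $A\ne0$. Step~1 then gives $\min_sG_\varsigma(s)>\delta_0$, contradicting maximality. Thus $\varsigma=1$, and the segment lies in $\mathcal Y$.

\textbf{Step 3: part (i).}
Take $\rho_0=\delta/(2\eps)$ and $\delta_0=\delta/2$, which is case (A). Points with $A(x)=0$ belong to all three sets or to none, so let $A(x)\ne0$. If $x\in\cX_1(\delta)$, then $\eps\hat r-\int_0^{\hat r}V\ge\delta$ for some $\hat r\ge\delta/\eps$. Hence $\Psi(x,\hat r-\rho_0)\ge\delta-\eps\rho_0=\delta_0$, and $x\in\mathcal Y$. Conversely, let $x\in\mathcal Y$ have maximizer $r\ge\delta/(2\eps)\ge1$. By~\eqref{eq:iso},
\[
\eps(\rho_0+r)-\int_0^{\rho_0+r}V=G(x)+\frac\delta2-\int_0^{\rho_0}V\ge\delta-\eps\int_r^\infty e^{-h^2/2}\dd h\ge\delta-\eps e^{-\delta^2/(8\eps^2)}.
\]
Proposition~\ref{prop:reform} completes the proof. \qed

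The rays from the origin in Step~1 are the spherical-radial decomposition of~\cite{AM19}. For a standard Gaussian $\P$, a constant $b>0$ and $\rho=\rho'=0$, they give $\cE=(y^2-q-1)u^2/t$, with $y\ge t$. If $\eps\le\tail(\sqrt{q+1})$, then $t_i\ge\sqrt{q+1}$ on every segment with feasible endpoints. So (\textbf{CC}) is convex by Lemma~\ref{lem:touch}. As above, $q$ may be replaced by $\min\{q,2m\}$. This is the bound quoted in Section~\ref{sec:intro}.

\subsection{Proof of Theorem~\ref{thm:lower}}

Both constructions use two blocks of rows that involve disjoint coordinates $(Y,\eta_1,\dots,\eta_k)$ of $\xi$. The blocks traverse the same segment of coefficients in opposite directions. Unused rows of $A$ are zero.

\textbf{Part (i).}
Let $k=\lfloor m/2\rfloor$, $M=\max_j\eta_j$ and $\ell=\tail^{-1}(1/k)$. For small $c_0$, the hypotheses imply that $m$ is large, $\ell\asymp L$, $z^2\le c_0L^2$ and $\delta\le c_0L$. A block consists of the rows $\alpha Y+\gamma\eta_j\le1$, $j\le k$, with $\alpha,\gamma>0$. Its worst-case violation probability is
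\[
P(\alpha,\gamma)=\E\,\tail\Big(h-\frac\gamma\alpha(M-\ell)\Big),\qquad h=h(\alpha,\gamma):=\frac{1-\gamma\ell-\delta\sqrt{\alpha^2+\gamma^2}}{\alpha}.
\]
The inequality $\tail(a+u)\le e^{-au}\tail(a)$ for $a,u\ge0$ gives
\[
\P[\ell(M-\ell)>u]\le e^{-u}\quad(u\ge0),\qquad \P[M<\ell-4/\ell]\le\exp(-e^2)<10^{-3}.
\]
The function $\log\tail$ is concave, with slope at least $-(h+1)$ at $h\ge0$. So, for $h\ge0$ and $\theta:=(h+1)\gamma/(\alpha\ell)<1$,
\[
0.999\,e^{-4\theta-16\theta^2}\le\frac{P(\alpha,\gamma)}{\tail(h)}\le\frac1{1-\theta}.
\]
In particular, this ratio lies in $[0.99,1.01]$ when $\theta$ is small.

Define $h_0>h_1$ by $\tail(h_0)=0.08\eps$ and $\tail(h_1)=0.8\eps$. Both have order $z$. For a number $0<\alpha\le1/(18(h_0+\delta))$ to be chosen, put $\alpha_0=\alpha$ and $\alpha_1=9\alpha$. Since $\alpha_j(h_j+\delta)\le1/2$, there are $\gamma_j$ with $h(\alpha_j,\gamma_j)=h_j$, and they satisfy $1/(2(\ell+\delta))\le\gamma_j\le1/\ell$. Thus $\gamma_j\asymp1/L$. At the midpoint of the two coefficient pairs,
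\[
h=0.1h_0+0.9h_1+\frac{\delta\Delta}{5\alpha},
\]
where $\Delta\ge0$ is the average of the norms of the two pairs minus the norm of their average. The inequality $\sqrt{a^2+b^2}\le a+b^2/(2a)$, used in both orders, gives $\Delta\lesssim\min\{\alpha^2L,\ 1/(\alpha L^2)\}$. We choose $\alpha$ so that
\begin{equation}\label{eq:small}
\frac{z}{\alpha L^2}\lesssim\sqrt{c_0},\qquad z\delta\min\Big\{\alpha L,\frac1{\alpha^2L^2}\Big\}\lesssim\sqrt{c_0}.
\end{equation}
If $\delta\le c_0L/z^2$, take $\alpha=z/(\sqrt{c_0}L^2)$. This is permitted because $\alpha(h_0+\delta)\lesssim\sqrt{c_0}$. Otherwise $\delta\le c_0\min\{L^2/z^3,(L^2/z)^{1/3}\}$, so $z\delta(z+\delta)^2\lesssim c_0L^2$, and we take $\alpha=1/(18(h_0+\delta))$. In both cases~\eqref{eq:small} holds.

By~\eqref{eq:small}, $z\delta\Delta/\alpha$ is small, and $\theta$ is small at the two endpoints and at the midpoint. Log-concavity gives $\tail(0.1h_0+0.9h_1)\ge0.8\cdot10^{-0.1}\eps>0.635\eps$. So for small $c_0$, one block has violation probability at least $0.61\eps$ at the midpoint. For the two independent blocks together,
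\[
V(0,\delta)=V(1,\delta)\le1.01\,(0.08+0.8)\eps<\eps,\qquad V(\tfrac12,\delta)\ge1-(1-0.61\eps)^2\ge1.1\eps .
\]

\textbf{Part (ii).}
Let $k=\lfloor(\min\{m,q\}-1)/8\rfloor$. For small $c_0$, $k$ is large and $2ke^{-k/4}\le\eps$. Now let $M=\max_j|\eta_j|$ and $y_0=\sqrt k$, and let $M_0>0$ be small. A block consists of the $4k$ rows that express
\[
\frac{Y+M}{y_0+M_0}\le1,\qquad \frac{1-M_0s}{y_0}\,Y+sM\le1,
\]
for $s$ near $s_0:=1/(2y_0)$. The coefficients are affine in $s$. The second inequality reads $Y\le y_0+\vartheta(M_0-M)$, with $\vartheta=y_0s/(1-M_0s)\in(0,1)$. It is the tighter of the two exactly when $M<M_0$. The probability that the block holds is therefore
\[
S(s)=\text{const}+\int_0^{M_0}\Phi\big(y_0+\vartheta(s)(M_0-\mu)\big)f_M(\mu)\dd\mu ,
\]
where the density of $M$ satisfies $f_M(\mu)\sim f_0\mu^{k-1}$ as $\mu\to0$, for some $f_0>0$. Both inequalities hold if $Y+M\le y_0$, so $S\ge1-ke^{-k/4}$.

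Keep $k$ fixed and let $M_0\to0$. Then $\vartheta'(s_0)\to y_0$ and $\vartheta''(s_0)\sim2y_0M_0$. Consequently $S'(s_0)=O(M_0^{k+1})$, and
\begin{align*}
S''(s_0)&=\Phi'(y_0)f_0\int_0^{M_0}\big(2y_0M_0(M_0-\mu)-y_0^3(M_0-\mu)^2\big)\mu^{k-1}\dd\mu+o(M_0^{k+2})\\
&=\frac{2y_0\Phi'(y_0)f_0}{k(k+1)}\,M_0^{k+2}\Big(1-\frac{y_0^2}{k+2}+o(1)\Big).
\end{align*}
Since $y_0^2=k$, we get $SS''>S'^2$ at $s_0$ for small $M_0$. Hence, for some small $h>0$,
\[
Q:=S(s_0+h)S(s_0-h)>S(s_0)^2,\qquad Q\ge1-2ke^{-k/4}\ge1-\eps .
\]
Let the two blocks traverse $[s_0-h,s_0+h]$ in opposite directions. Add one fixed row, on a new coordinate, that holds with probability $(1-\eps)/Q\in[3/4,1]$. The system holds with probability $1-\eps$ at both endpoints and with smaller probability at the midpoint. It has $8k+1\le m$ rows and uses $2k+3\le q$ coordinates. \qed

\subsection{Proof of Corollary~\ref{cor:algo}}

Write $K=\cX_\infty(\delta)$. A weak membership oracle with tolerance $\iota\in(0,1)$ must, with probability $1-\iota$, accept if $x+\iota\ball\subseteq K$ and reject if $x\notin K+\iota\ball$. Lee, Sidford and Vempala~\cite[Sections~3--4]{LSV17} show that the stated optimization problem can be solved with polynomially many calls to such an oracle and polynomially many further operations, in expectation, with $\iota=(\eta R/n)^{O(1)}$.

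To build the oracle, reject if $x\notin X$. Otherwise estimate $V(x,\delta)$ to within $\iota\eps/8$, and accept if the estimate is at most $\eps-\iota\eps/8$. By Hoeffding's inequality, $O((\iota\eps)^{-2}\log(2/\iota))$ samples make the estimate this accurate with probability $1-\iota$. In that event, an accepted point lies in $K$.

Conversely, if $x+\iota\ball\subseteq K$, then $x=\tau x_0+(1-\tau)x_1$ for some $x_1\in K$ and $\tau\ge\iota/2$. By Theorem~\ref{thm:inf}, $V$ is convex on $K$. So $V(x,\delta)\le\eps-\iota\eps/4$, and $x$ is accepted. \qed

\end{appendices}
\end{document}
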